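# Demand bin packing without approximation schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albers, Gálvez and Özdemir proved that 2D Demand Bin Packing has a 3-approximation, that it has 2-approximations for short tasks and for square tasks, and that the factor 2 is optimal in both cases unless P = NP. We give short proofs of all these statements. The algorithms use only sorting and greedy placement. The only external result we use is the strong NP-hardness of 3-Partition.

## 1. Introduction

An instance consists of integers $T,C$ and $n$ tasks. Task $i$ has an integer width $1\le w_i\le T$ and an integer height $1\le h_i\le C$. Each task must be given a bin and an integer start time $t_i\in[0,T-w_i]$, and it then *runs* during $(t_i,t_i+w_i]$. The *load* of a bin at a given time is the total height of its running tasks, and must never exceed $C$. Let $\mathrm{OPT}$ be the minimum number of bins.

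**Theorem 1.** There are deterministic polynomial-time algorithms that use at most

- (a) $3\,\mathrm{OPT}$ bins on every instance;
- (b) $2\,\mathrm{OPT}$ bins if $h_i\le C/4$ for all $i$;
- (c) $2\,\mathrm{OPT}$ bins if $w_i=h_i$ for all $i$, with $T$ and $C$ arbitrary.

**Theorem 2.** Deciding whether $\mathrm{OPT}=1$ is strongly NP-hard, even if

- (a) $h_i\le 3C/n$ for all $i$, or
- (b) $T=C$ and $w_i=h_i$ for all $i$.

Hence the factor 2 in Theorem 1(b) and (c) is optimal unless P = NP.

### Previous work

Both theorems are due to Albers, Gálvez and Özdemir [1], with $C/9$ in place of $C/4$.

- Their proof of Theorem 1(a) treats $\mathrm{OPT}\le70$ and $\mathrm{OPT}>70$ separately, in six cases altogether. It uses the Chekuri–Khanna approximation scheme for multiple knapsack and the asymptotic approximation scheme for bin packing.
- Their proof of Theorem 1(c) distinguishes four ranges of $T/C$. In two of them it uses exhaustive search when $\mathrm{OPT}\le55$ and the asymptotic scheme otherwise.
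- Their proof of Theorem 2(b) adapts a reduction of Leung et al. [8] and analyses the possible positions of auxiliary squares of four sizes.

A December 2026 preprint [2] announces a tight 2-approximation for Demand Bin Packing, which is stronger than Theorem 1. Its text was not available to me, so the detailed comparisons here are with [1]. We neither use nor reprove that result.

For geometric rectangle packing, ratio 3 is due to Zhang [10] and ratio 2 to Harren et al. [7]. Ratio 2 for squares in square bins is due to van Stee [9]. These guarantees refer to the geometric optimum, which can exceed $\mathrm{OPT}$ [1].

### What is new

The contribution is the simplification, which rests on three observations.

1. Let $m=\mathrm{OPT}$. Tasks taller than $C/2$ fit in $\lfloor 3m/2\rfloor$ bins, and the remaining tasks wider than $T/3$ fit in $\lceil 3m/2\rceil$ bins. Everything else can be added greedily. This proves 1(a), and the same lemmas prove 1(b) with the better constant $C/4$.
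2. For large squares, one first-fit rule works for every aspect ratio and every value of $\mathrm{OPT}$.
3. Hardness for squares needs only seven auxiliary squares and a count of grid cells.

The basic tools are known, and we prove them in full. Lemma 3 is interval colouring, and Corollary 4 is a version of the conservative-scale bound of Fekete and Schepers [4]. Greedy filling and sliding tasks to the left come from [1, 5]. The two-pile arrangement in Lemma 7 was used for short tasks in [1]. Shelf packing is classical [3]. The use of one large square and nearly equal small squares in a reduction comes from [8].

**Convention.** We describe the algorithms for $m=\mathrm{OPT}$. Since this value is unknown, we try $m=1,\dots,n$ and return the first feasible solution produced.

## 2. Two tools

A *lane* is a set of tasks in one bin, no two of which overlap in time. Its total width is at most $T$.

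**Lemma 3 (lanes).** Give the tasks in a bin integers $g_i\ge0$. Suppose that the tasks running at any one time have $\sum g_i\le q$, where $q$ is an integer. Then there are $q$ lanes such that each task $i$ lies in exactly $g_i$ of them.

*Proof.* Process the tasks in order of start time. The earlier tasks that overlap $i$ all run, together with $i$, just after $t_i$. So they occupy at most $q-g_i$ lanes. Put $i$ in $g_i$ of the other lanes. ∎

**Corollary 4.** Give the tasks of a set $S$ rational weights $f_i,g_i\ge0$, and let $p,q$ be integers. Suppose that $\sum f_i\le p$ on every subset of total width at most $T$, and $\sum g_i\le q$ on every subset of total height at most $C$. Then
$$\sum_{i\in S}f_ig_i\le pqm.$$

*Proof.* Scale the $g_i$ and $q$ to integers. Restrict an optimal solution to $S$ and apply Lemma 3 to each bin. Then sum $f$ over the $qm$ lanes. ∎

Call a bin *$\beta$-tidy* if, for some $t\in[0,T]$, its load exceeds $(1-\beta)C$ on $(0,t]$ and is nonincreasing on $(t,T]$. A bin with nonincreasing load, such as an empty bin, is $\beta$-tidy for every $\beta$.

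**Lemma 5 (filling).** Let $0<\alpha,\beta<1$. Suppose that some tasks are placed in $N$ bins, all $\beta$-tidy, and that every other task has width at most $\alpha T$ and height at most $\beta C$. If
$$N(1-\alpha)(1-\beta)\ge m,$$
then the other tasks can be added greedily to these bins.

*Proof.* In each bin take $t$ as large as possible, so that the load is at most $(1-\beta)C$ on $(t,T]$. If $t>(1-\alpha)T$ in every bin, then the placed tasks have total area greater than $N(1-\alpha)(1-\beta)TC\ge mTC$, which is impossible.

So some bin has $t\le(1-\alpha)T$. Start the next task there at time $t$. It fits, and the load is still nonincreasing on $(t,T]$, so the bin remains $\beta$-tidy. Repeat. ∎

## 3. General tasks and short tasks

**Lemma 6.** The tasks with $h_i>C/2$ can be placed in $\lfloor3m/2\rfloor$ bins, all $\frac12$-tidy.

*Proof.* In an optimal bin these tasks do not overlap in time. So their total width is at most $mT$, and at most $m$ of them are wider than $T/2$.

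Take $m$ bins and put the tasks wider than $T/2$ in different bins. Add each remaining task to any of these bins whose total width is still less than $T$. At most $m-1$ bins end with total width greater than $T$. Remove the last task from each such bin. The removed tasks have width at most $T/2$, so they fit two to a new bin.

This uses at most $m+\lceil(m-1)/2\rceil=\lfloor3m/2\rfloor$ bins. Running the tasks of each bin back to back from time 0 makes it $\frac12$-tidy. ∎

**Lemma 7.** Let $\beta\le\frac12$. The tasks with $w_i>T/3$ and $h_i\le\beta C$ can be placed in $\lceil3m/2\rceil$ bins, all $\beta$-tidy.

*Proof.* Regard task $i$ as $h_i$ *strips* of height 1 and width $w_i$. Apply Lemma 3 with $g_i=h_i$ to an optimal solution. This arranges the strips in $M=mC$ rows, each of total width at most $T$. A row has at most two strips. Add strips of width 0 until every row has exactly two.

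Number the strips by nonincreasing width, $v_1\ge\dots\ge v_{2M}$, keeping the strips of each task consecutive. Strips $1,\dots,r$ have $r$ distinct row-mates, and one of these mates has number at most $2M+1-r$. Hence
$$v_r+v_{2M+1-r}\le T\qquad(1\le r\le M).$$

*Fold.* Form new rows $1,\dots,M$. In row $r$, strip $r$ starts at time 0 and strip $2M+1-r$ ends at time $T$. By the inequality, they do not overlap. Put the first $C$ rows in the first bin, the next $C$ rows in the second, and so on.

*Cut.* Remove every task that has a strip in one of the rows $C,2C,\dots,mC$. Each remaining task has all its strips in one bin and at the same end, so it is properly placed. The at most two tasks removed from one row fit side by side. Since their heights are at most $C/2$, one extra bin holds the tasks from two rows. This uses $m+\lceil m/2\rceil=\lceil3m/2\rceil$ bins. All positions are determined by prefix sums of the heights, so the strips never need to be listed.

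*Slide.* In each bin, process the tasks in order of start time. Slide each to the left until it starts at 0 or any further movement would overload the bin. If task $i$ stops at $t_i>0$, then the load at time $t_i$ exceeds $C-h_i\ge(1-\beta)C$. The tasks not yet processed do not run at time $t_i$, so moving them cannot reduce this load.

In the final schedule, the load therefore exceeds $(1-\beta)C$ at every positive start time. It is nonincreasing on $(t,t']$ for consecutive start times $t<t'$, and also after the last start time. So the bin is $\beta$-tidy. ∎

**Proof of Theorem 1(a).** Apply Lemma 6, and Lemma 7 with $\beta=\frac12$. Together they use $\lfloor3m/2\rfloor+\lceil3m/2\rceil=3m$ bins. The remaining tasks have $w_i\le T/3$ and $h_i\le C/2$. Lemma 5 adds them, because $3m\cdot\frac23\cdot\frac12=m$. ∎

**Proof of Theorem 1(b).** Apply Lemma 7 with $\beta=\frac14$, and add empty bins to reach $2m\ge\lceil3m/2\rceil$ bins. The remaining tasks have $w_i\le T/3$ and $h_i\le C/4$. Lemma 5 adds them, because $2m\cdot\frac23\cdot\frac34=m$. ∎

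## 4. Squares: proof of Theorem 1(c)

In this section we measure widths and heights relative to the bin: $x_i=w_i/T$ and $y_i=h_i/C$. The ratio $x_i/y_i$ is the same for all squares.

Call a square *small* if $\max(x_i,y_i)\le\frac13$ and $\min(x_i,y_i)\le\frac14$, and *large* otherwise. It suffices to place the large squares in $2m$ bins with nonincreasing loads. Lemma 5 then adds the small ones, with $(\alpha,\beta)=(\frac13,\frac14)$ if $T\le C$ and $(\alpha,\beta)=(\frac14,\frac13)$ otherwise.

A *shelf* is a sequence of squares that run back to back from time 0 and have total width at most 1. Its first square is its *leader*. A bin may hold any shelves whose leaders have total height at most 1.

> **Algorithm.** Take the large squares in nonincreasing order of size. Put each in the first of $2m$ bins that can accept it, either at the end of a shelf or as the leader of a new shelf.

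Every shelf has nonincreasing load. So every bin has nonincreasing load and is feasible.

Suppose that some square, of dimensions $(x,y)$, is refused by all $2m$ bins. Let $S$ consist of this square and those placed before it. Then $x_i\ge x$ and $y_i\ge y$ for all $i\in S$. Moreover, in every bin,
$$\text{each shelf has width}>1-x,\quad\text{and the leaders have total height}>1-y.\tag{1}$$
We derive a contradiction to Corollary 4. Write $[P]$ for 1 if $P$ holds and 0 otherwise.

**Case 1: $x>\frac13$.** Let $f_i=1+[x_i>1-x]$. A subset of $S$ of width at most 1 has at most two squares, and a square with $f_i=2$ must be alone in it. So Corollary 4 gives $\sum_S f_iy_i\le2m$.

In each bin, the heights of the leaders sum to more than $1-y$. The first shelf contributes at least $y$ more to $\sum f_iy_i$, because by (1) either it has a second square or its leader has $f_i=2$. So each of the $2m$ bins contributes more than 1, a contradiction.

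**Case 2: $y>\frac13$.** Let $g_i=1+[y_i>1-y]$. In the same way, $\sum_S x_ig_i\le2m$.

In each bin, the widths in the first shelf sum to more than $1-x$. The bin contributes at least $x$ more, because by (1) either it has a second shelf or its only leader has $g_i=2$. Again each bin contributes more than 1, a contradiction.

**Case 3: $\frac14<x,y\le\frac13$.** Give square $i$ the *weight* $f_ig_i$, where
$$f_i=1+[x_i>\tfrac12]+[x_i>1-x],\qquad g_i=1+[y_i>\tfrac12]+[y_i>1-y].$$
A subset of $S$ of width at most 1 has at most three squares. In it, a square with $f_i=3$ is alone, and a square with $f_i=2$ has at most one companion, whose $f$-value is 1. So $\sum f_i\le3$ on such a subset. The same holds for $g$ and heights, so $S$ has weight at most $9m$.

By (1), every shelf has weight at least 2. If a bin has only one shelf, then its leader has $y_i>1-y\ge\frac23$ and $x_i=y_i\,x/y>\frac23\cdot\frac34=\frac12$, so its weight is at least 6. Hence a bin has weight at least 5 unless it consists of two shelves, each with two squares of weight 1. Call such a bin *light*. It has weight 4.

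We claim that the number $\ell$ of light bins is at most $m$. Call a square *fat* if $\frac13<x_i,y_i\le\frac12$. There are at most $4m$ fat squares, by Corollary 4 with unit weights and $p=q=2$.

The first square of a light bin is its largest, so (1) shows that it is fat. Consider the moment when the first square of the last light bin was placed. Every other light bin refused it. The squares then in those bins were at least as large and had weight 1, so they were fat. A bin holding just three or fewer fat squares accepts another, so each of those bins held four. Thus $4(\ell-1)+1\le4m$, which proves the claim.

The placed squares therefore have weight at least $5\cdot2m-\ell\ge9m$. Adding the refused square gives a contradiction. ∎

## 5. Hardness

In 3-Partition we are given integers $a_1,\dots,a_{3z}$ with sum $zB$ and $B/4<a_i<B/2$. The question is whether they can be split into $z$ triples of sum $B$. This problem is strongly NP-hard [6].

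**Proof of Theorem 2(a).** Let $T=B$ and $C=z$, and take $n=3z$ tasks of widths $a_i$ and height $1=3C/n$. A 3-partition gives $z$ lanes that fill one bin. Conversely, if the tasks fit in one bin, then Lemma 3 splits them into $z$ sets of width at most $B$. Each set has width exactly $B$ and is therefore a triple. ∎

**Proof of Theorem 2(b).** We may assume that $z=2k+1$ with $k\ge1$. Indeed, if $z$ is even, append the numbers $B-2,1,1$. This does not change the answer, since $B-2$ can only be completed to a triple by two 1's. From now on the only bounds we use on the numbers are $1\le a_i\le B$. Put
$$R=k+3,\qquad L=RB+1,\qquad u=L+B,\qquad T=C=Ru,\qquad D=3L+B.$$
The tasks are:

- one square $Q$ of side $Z=T-D=ku+2B$;
- one square of side $L+a_i$ for each $i$;
- six *dummy* squares of side $u$.

All these numbers are polynomial in $z$ and $B$. Call the $3z+6=R^2-k^2$ squares other than $Q$ *little*.

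*A 3-partition gives a packing.* The squares of one triple fit in a $D\times u$ box, and also in a $u\times D$ box. Place

- $Q$ in $[0,Z]^2$;
- $k+1$ triples in $[Z,T]\times[0,(k+1)u]$;
- the other $k$ triples in $[0,ku]\times[Z,T]$;
- the dummies in the $3u\times2u$ box $[ku,T]\times[(k+1)u,T]$.

These regions have disjoint interiors because $ku\le Z\le(k+1)u$. So the tasks fit in one bin.

*A packing gives a 3-partition.* Suppose the tasks fit in one bin. Call a triple of little squares *good* if their sides sum to at most $D=T-Z$. A triple is good in either of two situations:

1. its squares and $Q$ are pairwise disjoint in time;
2. its squares and $Q$ all run at a common time.

A good triple contains no dummy, since $u+2(L+1)>D$, and its three numbers $a_i$ sum to at most $B$. So it suffices to find $2k+1$ disjoint good triples.

Give each square of side $s$ the value $g=\lfloor s/L\rfloor$. This is $k$ for $Q$ and 1 for every little square. Since $\lfloor C/L\rfloor=R$, Lemma 3 gives $R$ lanes in which each square appears $g$ times. Call the times $L,2L,\dots,RL$ *probes*. Each square runs at no fewer than $g$ probes.

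Say that a square *occupies* a pair (lane, probe) if it lies in that lane and runs at that probe. There are $R^2$ pairs, and none is occupied twice. The squares occupy at least $k^2+(R^2-k^2)=R^2$ pairs in total. Hence every pair is occupied, $Q$ occupies a block of exactly $k$ lanes by $k$ probes, and each little square occupies exactly one pair.

Each of the $k$ lanes of $Q$ contains three little squares, which form a good triple of type 1. At each of the $k$ probes of $Q$, three little squares run, and they form a good triple of type 2. These $2k$ triples are disjoint.

Nine little squares remain, one for each of the other three lanes and each of the other three probes. Call one of them *early* or *late* according as its probe comes before or after the interval of $Q$.

If each of the three lanes has an early square that overlaps $Q$ in time, then these three squares all run just after $Q$ starts, and they form a good triple of type 2. Similarly, if each lane has a late square that overlaps $Q$, then these three all run when $Q$ ends, and they form a good triple.

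Otherwise, take the early squares of a lane in which none of them overlaps $Q$, and the late squares of a lane in which none of them overlaps $Q$. These are three squares, one for each probe, and they form a good triple of type 1. In every case we obtain the last triple. ∎

The packing built from a 3-partition is geometric. So the same reduction also proves the theorem of Leung et al. [8] that packing squares into a square is strongly NP-hard.
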